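\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newcommand\step[1]{\smallskip\noindent\emph{#1}}

\title{Sharp observable-dependent rates in the almost sure invariance principle for nonuniformly hyperbolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how the rate in the almost sure invariance principle (ASIP) for a nonuniformly hyperbolic map depends on the observable. Let $\tau$ be the return time and $\varphi^*$ the largest Birkhoff sum along an excursion. For vector-valued H\"older observables and regular rates $r_n$ between $\log n$ and $n^{1/2-\eps}$, the ASIP holds with rate $O(r_n)$ if $\sum\mu(\varphi^*>r_n)$ and $\sum\mu(\tau>r_n^2\log n)$ converge. Given the first condition and nonzero variance, the second is necessary up to a constant.

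Thus, when $\varphi^*\in L^p$, the exact condition for the rate $o(n^{1/p})$ is $\tau/\log(1+\tau)\in L^{p/2}$, and the rate $O(\log n)$ can survive return time tails $e^{-cn^{1/3}}$. We also find the exact rates for the intermittent baker's map.
\end{abstract}

\section{Introduction}

Let $T\colon M\to M$ be a map modelled by a Young tower~\cite{Y98}, with ergodic invariant probability measure $m$. Take a H\"older observable $\varphi\colon M\to\R^d$ of mean zero and put $S_n=\sum_{j<n}\varphi\circ T^j$. The \emph{almost sure invariance principle} (ASIP) with rate $O(r_n)$ and covariance $\Sigma$ states that some extension of $(M,m)$ carries a Brownian motion $W$ with covariance $\Sigma$ such that
\[
S_n=W_n+O(r_n)\quad\text{almost surely.}
\]
For independent summands the optimal rates are due to Koml\'os, Major and Tusn\'ady~\cite{KMT}; see Zaitsev~\cite{Z98} for vectors. For dynamical systems they are expressed through the return time $\tau$ of the tower. Building on~\cite{BLW14,CDKM20a,CDKM20b,K18}, Cuny, Dedecker, Korepanov and Merlev\`ede~\cite[Theorem~3.1]{CDKM} obtain, for $d=1$, the rate $o(n^{1/p})$ if $\tau\in L^p$, $p>2$, and $O((\log n)^{1+1/\delta})$ if $\tau^\delta$ has an exponential moment. Li and Wu~\cite{LW26} have recently obtained $o(n^{1/p})$ for vector-valued observables on towers with $\tau\in L^p$.

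These polynomial rates are sharp for the worst observable~\cite[Proposition~1.4]{CDKM20a}, but they can be far from the truth for a given one. An excursion up the tower obstructs the ASIP in two ways. The sum may move too fast for $W$ to follow. Or it may stand still for too long: the longest time that $W$ spends in a ball of radius $r$ before time $n$ is of order $r^2\log n$, see~\cite[Section~1.7]{CR81}. We prove that these are the only obstructions that need to be excluded.

Call $r_n=r(n)$ \emph{admissible} if, for large $x$, the ratio $r(x)/\log x$ is positive and nondecreasing and $r(x)/x^\sigma$ is nonincreasing for some $\sigma<1/2$. Let $\mu$ be the invariant measure of the induced map, and let $\varphi^*$ be the largest value of $|S_k|$ along an excursion. Our main result, Theorem~\ref{thm:main}, gives the ASIP with an admissible rate $O(r_n)$ whenever
\begin{equation}\label{eq:crit}
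\sum_n\mu(\varphi^*>r_n)<\infty\qquad\text{and}\qquad\sum_n\mu(\tau>r_n^2\log n)<\infty .
\end{equation}
We do not assume $\tau\in L^2$. Theorem~\ref{thm:conv} is a converse.

A model example is the intermittent baker's map of $[0,1]^2$, with parameter $\alpha\in(0,1)$:
\begin{equation}\label{eq:baker}
T(x,y)=\begin{cases}(g(x),g^{-1}(y)),&x\le1/2,\\(2x-1,(y+1)/2),&x>1/2,\end{cases}\qquad g(x)=x(1+2^\alpha x^\alpha).
\end{equation}
Here \cite{CDKM} gives the rate $n^\alpha(\log n)^{\alpha+\eps}$ for $\alpha<1/2$.

\begin{thm}\label{thm:baker}
Let $T$ be the map~\eqref{eq:baker} with its physical measure. Let $\varphi$ have mean zero and H\"older exponent larger than $\alpha/2$, and let $r_n$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item If $\varphi(0,0)\ne0$, the ASIP with rate $O(r_n)$ holds if and only if $\sum r_n^{-1/\alpha}<\infty$.
\item If $\varphi(0,0)=0$, it holds if $\sum(r_n^2\log n)^{-1/\alpha}<\infty$, and this condition is necessary unless $\Sigma=0$. So for every $\alpha<1$ the rate
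\[
n^{\alpha/2}(\log n)^{-(1-\alpha)/2+\eps}
\]
is attained for all $\eps>0$ and, when $\Sigma\neq0$, not for $\eps=0$.
\end{enumerate}
\end{thm}

The proof of the general result has three ingredients:
\begin{itemize}
\item A reduction of $S_n$ to a process with independent cycles, at a logarithmic cost.
\item A replacement of each long cycle by a typical path of the process, confined to a narrow tube. The result is a small smooth perturbation of Wiener measure. This step produces the factor $\log n$ in~\eqref{eq:crit}.
\item A dyadic coupling of such perturbations with Brownian motion.
\end{itemize}

\begin{rmk}
Several tools have a history. The Bernoulli coding is in the spirit of Korepanov~\cite{K18}, and we obtain it by the random range method of~\cite{Ka90,CFF02}. For regenerative processes, optimal rates are known when durations and displacements satisfy the same moment condition: see Merlev\`ede and Rio~\cite{MR15} and Bashtova and Shashkin~\cite{BS}. The dyadic scheme is from~\cite{KMT}, and G\"otze and Zaitsev~\cite{GZ01} studied it for independent, almost Gaussian vectors. We implement it with Langevin dynamics, as used for gradient fields in~\cite{FS97}; Chatterjee's construction~\cite{C12} is related.
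\end{rmk}

\begin{rmk}
Conditions~\eqref{eq:crit} are not necessary in every case. Our converse is silent about excursions with $\varphi^*$ within a factor $\sqrt{\log n}$ of $\sqrt\tau$. Such excursions may resemble Brownian paths and be harmless, as when a uniformly hyperbolic map is induced with needlessly long return times.
\end{rmk}

Section~\ref{sec:reg} carries out the reduction. Section~\ref{sec:asip} states the general results and proves them. Section~\ref{sec:gauss} establishes the two Gaussian couplings used on the way.

Constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line. For a horizon $n\ge2$, ``w.h.p.'' means outside an event of probability at most $C/n$. We compose couplings by the gluing lemma. All our couplings depend measurably on their data, so they can be applied conditionally.

\section{Nonuniformly hyperbolic maps as regenerative processes}\label{sec:reg}

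\subsection{Notation and result}

\subsubsection{Nonuniformly hyperbolic maps}

We assume that $T$ is nonuniformly hyperbolic in the sense of~\cite[Section~2.1.1]{CDKM}. In particular, $M$ is a bounded metric space, and $Y\subset M$ has a countable partition and a return time $\tau$ constant on its elements. The map $F=T^\tau$ preserves a probability measure $\mu$ on $Y$ with $\int\tau\,d\mu<\infty$, and $m$ is proportional to $\sum_{k\ge0}T^k_*(\mu|_{\{\tau>k\}})$.

We call the partition elements \emph{letters}. Let $(a_j)_{j\in\Z}$ be the itinerary of a $\mu$-distributed point $y$ in the natural extension of $F$. We use only two further properties, valid for some $\gamma<1$ and all $s\ge0$.
\begin{enumerate}[label=(H\arabic*)]
\item The logarithm of $\PP(a_0=a\mid a_1,a_2,\dots)$ changes by at most $C\gamma^s$ if $a_1,\dots,a_s$ are kept fixed.
\item The point $y$ is almost surely a function of its itinerary, and $S_\tau(y)$ changes by at most $C\tau(a_0)\gamma^s$ if $a_{-s},\dots,a_s$ are kept fixed.
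\end{enumerate}
The first is the Gibbs--Markov property of the quotient map. The second follows from~\cite[Proposition~2.5 and Remark~2.6]{CDKM}. We extend $S_\tau$ to all itineraries by continuity. For a letter $a$, put
\[
\varphi^*(a)=\sup_{y\in a}\max_{k\le\tau(a)}|S_k(y)|,\qquad\varphi_*(a)=\inf_{y\in a}\max_{k\le\tau(a)}|S_k(y)| .
\]

\subsubsection{Regenerative processes and sizes}

Given iid \emph{cycles} $(h_j,V_j)$ with durations $h_j\ge1$, the associated \emph{regenerative process} is $Z(t)=\sum_jV_j1_{\{h_1+\dots+h_j\le t\}}$. It is \emph{normalized} if $\E V=0$ and $\E VV^T=(\E h)\Id$.

Fix an admissible rate and put $A(L)=r(e^L)$. For $L\geq L_0$, with $L_0\ge1$ large, $A(L)/L$ is nondecreasing and $A(L)\le Ce^{\sigma L}$. Define the \emph{size}
\[
\ell(h,R)=\min\{L\ge L_0:\ R\le A(L),\ h\le LA(L)^2\},
\]
and write $\ell(a)=\ell(\tau(a),\varphi^*(a))$. Then \eqref{eq:crit} says precisely that $\int e^{\ell(a)}d\mu<\infty$.

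\subsubsection{Main result}

\begin{thm}\label{thm:reg}
Assume~\eqref{eq:crit}. Some extension of $(M,m)$ carries a normalized regenerative process $Z$ with integer durations and a random time $t_0$ independent of $Z$ such that, for a constant matrix $B$,
\[
S_n=BZ(n-t_0)+O(r_n)\quad\text{almost surely.}
\]
After multiplying $r$ by a constant, $\E e^{\ell(h,|V|)}<\infty$.
\end{thm}

\subsection{Three tools}

\begin{lemma}\label{lem:cut}
Let $(w_j)_{j\in\Z}$ be iid, with integer radii $K_j=K(w_j)\ge0$ that have an exponential moment and vanish with positive probability. Call $i$ a \emph{cut} if no window $[j-K_j,j+K_j]$ contains both $i-1$ and $i$. Then cuts have positive density. The blocks between the successive cuts $i\ge0$ are iid and independent of what precedes them, and their length has an exponential moment.
\end{lemma}
\begin{proof}
Being a cut is the intersection of a condition on $(w_j)_{j<i}$ and a condition on $(w_j)_{j\ge i}$. It has probability $c=\prod_{k\ge0}\PP(K\le k)^2>0$. Given a cut, the cuts on each side depend on that side only, which gives the independence. Given a cut at $0$, the probability of a cut at $k$ is $\prod_{j=0}^{k-1}\PP(K\le\min(j,k-1-j))$. This tends to $c$ exponentially fast. By Kendall's theorem~\cite{Ke59}, a renewal sequence that converges exponentially fast to a positive limit has gaps with an exponential moment.
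\end{proof}

\begin{lemma}\label{lem:range}
Let $p(\cdot\mid e)$ be probability densities indexed by sequences $e=(e_j)$ in a countable set. Suppose that the infimum $\underline p_k$ of $p(\cdot\mid e')$ over all $e'$ agreeing with $e$ for $|j|\le k$ has mass at least $\max(c,1-C\theta^k)$. Then $p=\sum_{k\ge0}\pi_kp_k$, where $\pi$ is a fixed probability vector with $\pi_0>0$ and exponential tail, and the probability density $p_k(\cdot\mid e)$ depends only on $(e_j)_{|j|\le k}$.
\end{lemma}
\begin{proof}
Choose $\pi$, with all entries positive, so that $\pi_0+\dots+\pi_k$ is below the assumed bound. Put $p'_{-1}=0$, and let $p'_k$ be the convex combination of $p'_{k-1}$ and $\underline p_k$ with mass $\pi_0+\dots+\pi_k$. Then $p'_k\uparrow p$. Take $p_k=(p'_k-p'_{k-1})/\pi_k$.
\end{proof}

The third tool is proved in Section~\ref{sec:Q}.

\begin{prop}\label{prop:Q}
Let $(\eps_i)_{i\ge1}$ be independent, and let $D_i=D_i(\eps_i,\eps_{i+1},\dots)\in\R^d$ satisfy $\E[D_i\mid\eps_{>i}]=0$. Suppose that:
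\begin{itemize}
\item $|D_i|\le\bar D_i(\eps_i)$ with $\E e^{\bar D_i/C_0}\le C_0$;
\item for all $s\geq0$, $D_i$ changes by at most $C_0\theta^s$ if $\eps_i,\dots,\eps_{i+s}$ are kept fixed;
\item $v_i=\E D_iD_i^T\ge\Id/C_0$.
\end{itemize}
Then for each $n$ there is a coupling with independent $G_i\sim N(0,v_i)$ such that w.h.p.\ $\max_{k\le n}|\sum_{i\le k}(D_i-G_i)|\le C\log n$. The constants depend only on $C_0,\theta,d$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:reg}}

We group letters into longer and longer iid words. Every word $w$ that arises satisfies:
\begin{equation}\label{eq:star}
\E\sum_{a\in w}e^{\ell(a)}<\infty,\qquad\sum_{a\in w}\ell(a)\ \text{ has an exponential moment.}
\end{equation}
The first property passes through each grouping by the Kac--Wald formula. For the second, suppose that $\nu$ has an exponential moment and $\E e^{\eps(Y_1+\dots+Y_k)}\le e^{o(1)k}$ as $\eps\to0$, uniformly in $k$. Then for small $\eps$,
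\begin{equation}\label{eq:CS}
\E e^{\eps(Y_1+\dots+Y_\nu)}\le\sum_k\PP(\nu=k)^{1/2}\bigl(\E e^{2\eps(Y_1+\dots+Y_k)}\bigr)^{1/2}<\infty .
\end{equation}
This applies to iid words, and also to $Y_j=\ell(a_j)$, because $\PP(a_0=a\mid a_1,\dots)\le C\mu(a)$. Conditioning on a cut changes only the constant.

\step{Step 1: independent words.}
By (H1) and Lemma~\ref{lem:range}, on an extension there are iid pairs $(K_j,U_j)$ such that $a_j$ is a function of $K_j,U_j,a_{j+1},\dots,a_{j+K_j}$. The letters between two successive cuts depend only on the pairs between these cuts. By Lemma~\ref{lem:cut} they form iid words.

Give such a word the least radius $k\geq0$ for which $\tau(a)\le C_0\gamma^{-k/2}$ for all its letters. This radius has an exponential moment because the duration of a word is integrable, and it vanishes with positive probability if $C_0$ is large. Group once more by Lemma~\ref{lem:cut}, and call the new words $w_i$. A letter at distance $j$ from the nearer end of its word now has $\tau(a)\le C_0\gamma^{-j/2}$. Summing (H2) over the letters of $w_0$, we find that the Birkhoff sum $\Phi$ over $w_0$ changes by at most $C\theta^s$ if $w_{-s},\dots,w_s$ are kept fixed. This holds for all $s\ge0$, uniformly in $w_0$.

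Let $\Phi^j$ be the Birkhoff sum over $w_j$. These sums have mean zero, so Gordin's decomposition applies. The function
\[
f=\sum_{j\in\Z}\bigl(\E[\Phi^j\mid w_0,w_1,\dots]-\E[\Phi^j\mid w_1,w_2,\dots]\bigr)
\]
differs from $\Phi$ by a coboundary with bounded transfer function. The terms with $j\neq0$ are $O(\theta^{|j|})$, so $f$ has the same continuity property as $\Phi$, with a larger $\theta$. It depends only on $w_0,w_1,\dots$, and its shifts $f^j$ are reverse martingale differences in $L^2$.

Under $m$, the word covering time zero is size-biased, and the later words are iid and independent of it. Number the later words $w_0,w_1,\dots$. At the end of $w_{k-1}$ the process $S$ equals $\sum_{0\le j<k}f^j+O(1)$.

Let $\Sigma$ be $\E ff^T$ divided by the mean duration of a word. As $f$ takes values in the range of $\Sigma$, we may restrict to that range and assume $\Sigma=\Id$. This change of coordinates is the matrix $B$. If $\Sigma=0$, take $B=0$; only the bound in Step~4 on the oscillation within a word is then needed.

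\step{Step 2: free choices.}
There is $C_1$ such that changing $w_k,w_{k+1},\dots$ changes $\sum_{j<k}f^j$ by at most $C_1$. Let $u$ be a unit vector. By the central limit theorem, there is a finite string of words over which the sum of $\langle u,f\rangle$ exceeds $C_1+2$, whatever the continuation. The bound $C_1+1$ persists for nearby $u$ and for powers of the string. By compactness we obtain a finite family $\mathcal F$ of strings \emph{of equal duration} such that, for each $u$, some member has this sum at least $C_1+1$.

No member of $\mathcal F$ is a proper prefix of another. Read words until the string read belongs to $\mathcal F$ or is not a prefix of any member, and repeat until a member is obtained. This groups the words into iid blocks $(e_i,\eps_i)$, where $\eps_i\in\mathcal F$ is the final string and is independent of the initial part $e_i$. The duration of a block depends only on $e_i$. Extend the sequence to $i\in\Z$ by independent copies.

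\step{Step 3: Gaussian increments.}
Let $\Phi_i$ be the sum of $f$ over the $i$th block. Put $\bar\Phi_i=\E[\Phi_i\mid e_i]$, $\beta_i=\E[\Phi_i\mid e]-\bar\Phi_i$, and
\[
D_i=\sum_{j\le i}\bigl(\E[\Phi_j\mid e,\eps_{\ge i}]-\E[\Phi_j\mid e,\eps_{>i}]\bigr),\qquad v_i=\E[D_iD_i^T\mid e].
\]
Then $\sum_{0\le i<k}\Phi_i=\sum_{0\le i<k}(\bar\Phi_i+\beta_i+D_i)+O(1)$. The variables $\beta_i,D_i,v_i$ are bounded, and they change by $O(\theta^s)$ if the blocks with $|j-i|\le s$ are kept fixed. Step~2, applied to $\pm u$, shows that a suitable change of $\eps_i$ changes $\langle u,D_i\rangle$ by at least $2(C_1+1)-C_1$. Hence $v_i\ge c\,\Id$.

Apply Proposition~\ref{prop:Q}, conditionally on $e$, to each range of indices $[2^{2^j},2^{2^{j+1}})$. To make the ranges independent, first replace the $\eps_i$ beyond each range by independent copies, at a cost $O(1)$ per range. The errors $O(2^j)$ sum geometrically, so
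\begin{equation}\label{eq:gaussified}
\sum_{0\le i<k}\Phi_i=\sum_{0\le i<k}(\bar\Phi_i+Y_i)+O(\log k)\quad\text{a.s.},
\end{equation}
where, given $e$, the $Y_i\sim N(\beta_i,v_i)$ are independent.

The Gaussian densities $N(\beta_0(e),v_0(e))$ satisfy the hypothesis of Lemma~\ref{lem:range}. So we may assume that $Y_i$ is a function of $K_i,U_i,e_{i-K_i},\dots,e_{i+K_i}$, where the pairs $(K_i,U_i)$ are iid and independent of $e$. Group the triples $(e_i,K_i,U_i)$ by Lemma~\ref{lem:cut}, and let $t_0$ be the time of the first cut $i\geq0$. The subsequent groups give iid cycles $(h,V)$, independent of $t_0$, where $h$ is the duration and $V=\sum(\bar\Phi_i+Y_i)$.

\step{Step 4: sizes.}
Below, $a$ runs over the letters of the $e_i$ in one cycle. Let $Y=\sum_i(C+|Y_i|)$, summed over that cycle. It has an exponential moment by~\eqref{eq:CS}. Both $|V|$ and the oscillation of $S$ over the cycle are at most $R=\sum\varphi^*(a)+CY$, and $h\le\sum\tau(a)+CY$. By~\eqref{eq:star}, for small $\eps$,
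\[
L=\max\Bigl(L_0,\ \max_a\ell(a),\ \eps\sum_a\ell(a),\ \eps Y\Bigr)\quad\text{satisfies}\quad\E e^L<\infty .
\]
Since $A(\ell(a))\le\ell(a)A(L)/L$ and $A(L)\ge cL$, we get $R\le CA(L)$ and $h\le CLA(L)^2$. This is the moment bound in the theorem.

By Borel--Cantelli, the $k$th cycle eventually has $L\le\log k$, hence $R\le Cr_k$. With~\eqref{eq:gaussified} this gives the approximation. Finally, compare the laws of large numbers and the invariance principles for the martingale sums $\sum f^j$ and the iid sums $\sum V_j$. By~\eqref{eq:gaussified} the limits agree, so $Z$ is normalized. \qed

\section{ASIP for H\"older observables}\label{sec:asip}

In this section $T$ is nonuniformly hyperbolic, $\varphi\colon M\to\R^d$ is H\"older with mean zero, and $r_n$ is admissible.

\begin{thm}\label{thm:main}
If~\eqref{eq:crit} holds, then $S_n$ satisfies the ASIP with rate $O(r_n)$. The covariance may be degenerate.
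\end{thm}

\begin{thm}\label{thm:conv}
Suppose that $S_n$ satisfies the ASIP with rate $O(r_n)$ and covariance $\Sigma$.
\begin{enumerate}[label=(\alph*)]
\item For some $C$, $\sum_n\mu\bigl(\varphi_*>Cr_n+C\sqrt{\tau\log n}\bigr)<\infty$.
\item If $\Sigma\ne0$, then for each $K$ there is $C$ with $\sum_n\mu(\varphi^*\le Kr_n,\ \tau>Cr_n^2\log n)<\infty$.
\end{enumerate}
\end{thm}

So, given the first condition in~\eqref{eq:crit} and nonzero covariance, the ASIP with rate $O(r_n)$ is equivalent to the second condition for some multiple of $r$.

\begin{cor}\label{cor}
\begin{enumerate}[label=(\alph*)]
\item Let $\varphi^*\in L^p$, $p>2$. If $\tau/\log(1+\tau)\in L^{p/2}$, the ASIP holds with rate $o(n^{1/p})$. Otherwise no ASIP with $\Sigma\ne0$ has rate $O(n^{1/p})$.
\item Let $\varphi^*$ have an exponential moment. If $\tau^{1/3}$ has one too, the ASIP holds with rate $O(\log n)$. Otherwise no ASIP with $\Sigma\ne0$ has this rate.
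\item If $\sum\mu(\tau>r_n)<\infty$, the rate $O(r_n)$ holds for every $\varphi$. In particular, if $\tau^\delta$ has an exponential moment for some $\delta\in(0,1]$, the rate is $O((\log n)^{1/\delta})$.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), note that $\sum\mu(\tau>Cn^{2/p}\log n)<\infty$ if and only if $\tau/\log(1+\tau)\in L^{p/2}$. By the de la Vall\'ee Poussin argument, integrability also yields~\eqref{eq:crit} for some $r(x)=x^{1/p}\eps(x)$, where $\eps(x)\downarrow0$ and $x^{1/(2p)}\eps(x)$ increases. For (b), take $r_n=C\log n$. For (c), use $\varphi^*\le|\varphi|_\infty\tau$.
\end{proof}

Parts (a) and (c) contain all three rates of~\cite[Theorem~3.1]{CDKM}.

\begin{rmk}
The restriction $r_n\ge c\log n$ loses nothing when $\Sigma\ne0$. Over some window of length $\eps\log n$ before time $n$, $W$ moves by $c\sqrt\eps\log n$, whereas $S$ moves by at most $|\varphi|_\infty\eps\log n$.
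\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:baker}]
The first return to $(1/2,1]\times[0,1]$ makes $T$ nonuniformly hyperbolic, with $\mu(\tau>n)\asymp n^{-1/\alpha}$; see~\cite[Example~4.1]{MV16}. Along an excursion, $x_j\le C(\tau-j)^{-1/\alpha}$ and $y_j\le Cj^{-1/\alpha}$ for $0<j<\tau$. Hence $|S_k-k\varphi(0,0)|\le C\tau^{1/2-\eps}$ for $k\le\tau$ and some $\eps>0$.

In case (a), $\varphi_*\ge c\tau$ for large $\tau$. The claim follows from Corollary~\ref{cor}(c) and Theorem~\ref{thm:conv}(a).

In case (b), $\varphi^*\le C\tau^{1/2-\eps}$. Convergence of the series forces $r_n^2\log n\ge n^\alpha$ eventually, and then~\eqref{eq:crit} holds. Conversely, apply Theorem~\ref{thm:conv}(b) to $r'_n=\max(r_n,n^{\alpha/4})$. For any $C'$ and large $n$, the letters with $\tau\le C'r_n'^2\log n$ have $\varphi^*\le r'_n$. So the series for $r'_n$ converges, which forces $r'_n=r_n$ eventually.
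\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}

Let $a_1,a_2,\dots$ be the complete excursions of the orbit. By the ergodic theorem, $a_n$ eventually ends before time $C_0n$. There is $C_1$ such that, with positive probability, $\max_{t\le C_0n}|S_t-W_t|\le C_1r_n$ for all large $n$.

Take $C$ large. By a union bound and Borel--Cantelli, almost surely for large $n$ and all integers $t,k\le C_0n$,
\[
|W_{t+k}-W_t|\le C\sqrt{k\log n},\qquad\max_{j\le Cr_n^2\log n}|W_{t+j}-W_t|>(K+2C_1)r_n .
\]
The second bound needs $\Sigma\neq0$. It holds because each of the disjoint increments of length $\lceil r_n^2\rceil$ exceeds $2(K+2C_1)r_n$ with probability at least $c$.

Let $E_n$ be the set in (a) or in (b). We have shown that, with positive probability, $a_n\in E_n$ only finitely often. By (H1), $\PP(a_n\in E_n\mid a_0,\dots,a_{n-1})\ge c\mu(E_n)$. L\'evy's conditional Borel--Cantelli lemma now gives $\sum\mu(E_n)<\infty$. \qed

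\subsection{ASIP for regenerative processes}

All admissible rates reduce, by scaling, to one logarithmic estimate. Let $H$ equal $2$ and $3$ with probability $\delta$ each, and $1$ otherwise. Let $G$ be an independent standard Gaussian vector.

\begin{prop}\label{prop:R}
There are $\delta,\eps_1,\lambda>0$, depending only on $d$, with the following property. Let $Z$ be a normalized regenerative process such that the first and second moments of $(h,V)$ are within $\eps_1$ of those of $(H,\sqrt HG)$, and
\[
\E e^{\lambda\nu}\le C_0,\qquad\text{where }\nu=\lceil|V|+h^{1/3}\rceil .
\]
Then for each $n$ there is a coupling with a standard Brownian motion such that w.h.p.\ $\sup_{t\le n}|Z(t)-W_t|\le C\log n$. The constants depend only on $C_0$ and $d$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove the ASIP for the process $Z$ of Theorem~\ref{thm:reg}, since an independent Brownian piece of length $t_0$ can then be inserted at the start. Write $\ell=\ell(h,|V|)$. As $\sigma<1/2$, we have $\E[(|V|^2+h)e^{c\ell}]<\infty$ for some $c>0$.

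\step{Truncation.}
Fix a large $n$ and condition the cycles on $\ell\le\log n$. Since $\E e^\ell<\infty$, and $r(x)/x$ and $r(x)^2\log x/x$ eventually decrease,
\[
\E[|V|;\ell>\log n]\le Cr_n/n,\qquad\E[|V|^2+h;\ell>\log n]\le Cr_n^2\log n/n .
\]
So the conditioned cycles become normalized after replacing $V$ by $\Gamma(V-\beta)$, where $\beta=O(r_n/n)$ and $\Gamma=\Id+O(r_n^2\log n/n)$. Undoing this on $[0,n]$ costs $O(r_n)$, because there are at most $n$ cycles and w.h.p.\ $\sup_{t\le n}|W_t|\le C\sqrt{n\log n}$.

\step{Scaling.}
Let $s=Kr_n/\log n$ with $K$ a large constant. The normalized cycles satisfy $|V|/s\le C\ell/K$ and $h/s^2\le\ell^3/K^2$. Draw $H$ and run cycles until their total duration reaches $Hs^2$. Let $s^2h^*$ be the total duration, $sV^*$ the displacement, and $sR^*$ the largest partial sum in norm. By Wald's identities, $(h^*,V^*)$ is normalized and $\E[V^*\mid H]=0$. Durations are integers, so
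\[
\PP(h^*-H>x)\le\E[h;h>xs^2]\le C\exp(-c(K^2x)^{1/3}).
\]
Also, $\E e^{\langle u,V\rangle/s}\le1+C|u|^2/s^2$ for $|u|\le cK$, and at most $3s^2+1$ cycles are used. By Doob's inequality, $\E e^{2\lambda R^*}\le C$ for large $K$.

Thus for a fixed large $K$, the cycles $(h^*,V^*)$ satisfy the hypotheses of Proposition~\ref{prop:R} uniformly in $n$. Scaling back, the truncated process is w.h.p.\ within $Cs\log n\le C'r_n$ of a Brownian motion on $[0,n]$.

\step{Gluing.}
Let $n_j$ be the least integer with $r(n_j)\ge2^j$. These grow at least geometrically. Let $t_j$ be the first renewal time not before $n_j$. At $t_j$ start fresh cycles, and replace those with $\ell>\log n_{j+1}$ by independent conditioned ones. Couple the result as above with a Brownian motion $W^j$, for the horizon $n_{j+1}$, independently of the earlier stages. Keep the original cycles up to time $t_{j+1}$. On $[n_j,n_{j+1}]$, let $W$ follow an independent Brownian motion until $t_j$, and $W^j$ afterwards. Then $W$ is a Brownian motion.

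Eventually the $k$th cycle has $\ell\le\log k$, so for large $j$ no cycle that we keep was replaced. Moreover, $\PP(t_j-n_j>2^j)\le\E[h;h>2^j]$ is summable. Hence stage $j$ contributes an error $O(2^j)$ almost surely, and the errors up to time $t$ sum to $O(r_t)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:R}}

A constant $\kappa\ge1$ depending only on $d$ is fixed in Step~3. We then choose $\delta$ small, and after it the constants of Step~1.

\step{Step 1: pure steps and defects.}
Fix a random vector $\xi$ with mean zero, covariance $\Id$ and a smooth compactly supported density. Consider model cycles $(h',V')$ with $h'\in\{1,2,3\}$ and $\PP(h'=j)=p_j$. Given $h'=j\ge2$, let $V'=\beta_j+\sqrt j\,\Gamma\xi$. Given $h'=1$, let $V'$ be standard Gaussian (the \emph{idle} version) or equal to $\xi$ (the \emph{busy} version).

Take $\eps_1$ small. Any first and second moments within $3\eps_1$ of those of $(H,\sqrt HG)$ are then realized by both versions, with $p_2,p_3\le2\delta$, $|\beta_j|\le1$ and $\|\Gamma-\Id\|\le1/2$. To see this, solve successively for $(p_2,p_3)$, $(\beta_2,\beta_3)$ and $\Gamma$. The corresponding covariances are uniformly nondegenerate.

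Choose an integer $k_0$ so that adding at most $1/k_0$ to $h$ changes these moments by at most $\eps_1$, and put $\lambda=2(\kappa+1)k_0$. Call a cycle \emph{bad} if $\nu>\nu_0$, and \emph{regular} otherwise. Take $\nu_0$, depending on $C_0$, so large that $\E[e^{(\kappa+1)k_0\nu};\text{bad}]\le\delta$ and that conditioning on being regular changes the moments by at most $\eps_1$.

Run a counter from zero. A bad cycle adds $k_0\nu$ to it, and a regular cycle subtracts one if it is positive. End a \emph{group} whenever the counter is zero. A group is either one regular cycle, or a busy period containing $\Lambda=\sum_{\rm bad}k_0\nu$ regular cycles. The bad cycles of a busy period have total duration $h_{\rm bad}\le\Lambda^3$ and total displacement at most $\Lambda$. During a busy period,
\[
\exp\bigl((\kappa+1)\cdot\text{counter}+\kappa\cdot\text{number of regular cycles so far}\bigr)
\]
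is a supermartingale, because $e^{-1}+\delta\le1$. Hence $\E[e^{\kappa\Lambda};\text{busy}]\le\delta$.

Condition on the positions and values of the bad cycles. Replace each regular cycle outside the busy periods by an idle model cycle with the same first two moments. Inside a busy period, let $\vartheta$ be the fractional part of $h_{\rm bad}$ divided by $\Lambda$. Replace each regular cycle there by $(h'-\vartheta,V')$, where $(h',V')$ is a busy model cycle with the moments of $(h+\vartheta,V)$. Apply Proposition~\ref{prop:Q} in $\R^{d+1}$, with horizon $n^2$, to the old and to the new regular cycles. W.h.p., the end times and end positions of the first $n+1$ groups then change by at most $C\log n$.

The new groups are iid and have integer durations. They are normalized, by Wald's identities and the equality of conditional moments. With some probability $p$, a group is a \emph{pure step}, of duration one with standard Gaussian displacement. Otherwise it is a \emph{defect}; we set $\Lambda=1$ for an idle cycle of duration $2$ or $3$.

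Given its bad cycles and its values of $h'$, a defect has duration $h$ with $\Lambda<h\le4\Lambda^3$, and displacement
\[
V_0+\xi_1+\dots+\xi_\Lambda,\qquad|V_0|\le\Lambda .
\]
Here the $\xi_j$ are independent, with smooth densities $\rho_j$ that are supported in a fixed ball and bounded in $C^3$. Also
\begin{equation}\label{eq:small}
\eps:=\E[e^{\kappa\Lambda};\text{defect}]\le\delta(1+4e^\kappa).
\end{equation}
In Steps 2 and 3 the constants depend only on $d$, provided $\eps$ is small.

\step{Step 2: filling the defects.}
We define increments $x_1,x_2,\dots$ at all integer times, keeping the displacement of each group. Write $X_j=x_1+\dots+x_j$, and call the ends of groups renewal times. Let $Q_k$ be the density, relative to the standard Gaussian measure, of $(x_1,\dots,x_k)$ on the event that $k$ is a renewal time. It involves only groups of duration at most $k$, so we can fill the defects by induction on their duration.

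Let $0\le\chi_0\le1$ be smooth, equal to one on the unit ball and supported in the ball of radius two. For a defect of duration $h$, put $h_0=h-\Lambda$ and measure time and space from its start. Give its first $h_0$ increments the density
\[
Q_{h_0}\,\chi/P,\qquad\chi=\prod_{j\le h_0}\chi_0\bigl(X_j/(4\Lambda)\bigr),
\]
where $P$ is the normalizing constant. For the remaining increments put $x_{h_0+j}=\xi_j+(V_0-X_{h_0})/\Lambda$. The displacement is unchanged, and the path stays within $C\Lambda$ of its starting point. We claim that
\begin{equation}\label{eq:tube}
P\ge e^{-C\Lambda}.
\end{equation}
For bounded $\Lambda$, use small pure steps only. For large $\Lambda$, split the groups into runs of $\Lambda^2$, and suppose that a run starts in the ball of radius $\Lambda$. With probability at least $c$, it stays in the ball of radius $2\Lambda$ at renewal times, ends in the ball of radius $\Lambda$, and has no defect whose parameter exceeds $\Lambda^{1/4}$. This follows from Donsker's theorem, which holds uniformly here because the groups are normalized and satisfy~\eqref{eq:small}. The defects in such a run have duration and range at most $\Lambda$.

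Since $4\Lambda$ runs cover the time $h_0$, with probability at least $c^{4\Lambda}$ the path reaches a renewal time in $[h_0-\Lambda,h_0]$ without leaving the ball of radius $3\Lambda$. From the first such time, continue to $h_0$ by pure steps of norm at most one. This has probability at least $c^\Lambda$, and~\eqref{eq:tube} follows.

\step{Step 3: the density is a small perturbation.}
For a function $\psi$ of $x_1,\dots,x_k$, put
\[
\|\psi\|_k=\sum_{s=0}^3\sup_x\sum_{i_1,\dots,i_s}|\partial_{i_1}\cdots\partial_{i_s}\psi|\prod_{l\le s}(1+k-i_l)^6 .
\]
This norm is submultiplicative up to a constant. Let $q_k=Q_k/Q_{k-1}\ge p\ge1/2$. We show by induction that
\begin{equation}\label{eq:qk}
\|\log q_k\|_k\le C\eps\le1 .
\end{equation}
A defect has density $Q_{h_0}\Theta$, where, with $\phi$ the standard Gaussian density,
\[
\Theta=\frac\chi P\prod_{j\le\Lambda}\frac{\rho_j\bigl(x_{h_0+j}-(V_0-X_{h_0})/\Lambda\bigr)}{\phi(x_{h_0+j})}.
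\]
On the support of $\Theta$ the $x_{h_0+j}$ are bounded. So $\|\Theta\|_h\le e^{C\Lambda}$, by~\eqref{eq:tube} and $h\le4\Lambda^3$. Decomposing according to the last group,
\[
q_k=p+\E\Bigl[\frac{Q_{k-h}\,Q_{h_0}}{Q_{k-1}}\,\Theta;\ \text{defect},\ h\le k\Bigr],
\]
where $Q_{h_0}$ and $\Theta$ are evaluated at the increments after time $k-h$.

The fraction is at most $2^\Lambda$, because $Q_{k-h}Q_{h_0}\le Q_{k-\Lambda}\le p^{-\Lambda}Q_{k-1}$. Its logarithm is a sum of at most $2h$ terms $\pm\log q_j$ with $j<k$, each evaluated at increments ending within $h$ of $k$. By the induction hypothesis, the fraction has norm at most $C2^\Lambda h^C$. Therefore $\|q_k-p\|_k\le\E[e^{\kappa\Lambda};\text{defect}]=\eps$ for a suitable $\kappa=\kappa(d)$. As $1-p\le\eps$, this proves~\eqref{eq:qk}.

\step{Step 4: coupling.}
Let $N\in[4n,8n)$ be a power of two, and let $\E'$ and $\Cov'$ refer to conditioning on $N$ being a renewal time. Under this conditioning, $(x_1,\dots,x_N)$ has density proportional to $e^{-|x|^2/2-U}$, with $U=-\sum_{k\le N}\log q_k$. We apply Proposition~\ref{prop:K} below with $B_i=\Id$ and $\eta=C$. Its hypothesis~\eqref{eq:K1} follows from~\eqref{eq:qk} for small $\delta$. It remains to check~\eqref{eq:K2}.

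The renewal probabilities $u_k$ have generating function $\bigl((1-z)\sum_k\PP(h>k)z^k\bigr)^{-1}$. The inner series is $1+O(\eps)$ in the Banach algebra with norm $\sum(1+k)^{12}|c_k|$. Hence $u_k\ge1/2$ and $\sum(1+k)^{12}|u_k-u_{k-1}|\le2$. Decompose according to the groups that cover two given times. This shows that the increments, together with the renewal indicators, are strongly mixing with coefficients $O(k^{-10})$. The $x_i$ have bounded moments of every order, so Davydov's covariance inequality gives, for $i\le j\le N$,
\begin{gather*}
\|\Cov(x_i,x_j)\|+\|\Cov'(x_i,x_j)\|\le C(1+j-i)^{-5},\\
|\E'x_j-\E x_j|+\|\Cov'(x_i,x_j)-\Cov(x_i,x_j)\|\le C(1+N-j)^{-5}.
\end{gather*}
Moving the ends of an interval $I$ to the next renewal times changes $\sum_Ix_i$ by $O(1)$ in $L^2$. By Wald's identities, this sum has mean $O(1)$ and covariance $|I|\Id+O(|I|^{1/2})$. By the two displayed bounds, the same holds under $\E'$, and the terms of~\eqref{eq:K2} with $I'\ne I$ sum to $O(1/|I|)$. This proves~\eqref{eq:K2}.

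By mixing, the conditioning changes the law of the process on $[0,2n]$ by $O(n^{-10})$ in total variation. So w.h.p.\ $X$ is within $C\log n$ of a Brownian motion $W$ on $[0,2n]$.

Finally, w.h.p.\ both $Z$ and $X$ oscillate by at most $C\log n$ within each of the first $n+1$ groups. By Step~1, each $t\le n$ is within $C\log n$ of an integer time $t'$ in the corresponding new group, and $|Z(t)-X_{t'}|\le C\log n$. W.h.p.\ also $|W_t-W_{t'}|\le C\log n$ for all such pairs. \qed

\section{Two Gaussian couplings}\label{sec:gauss}

\subsection{Small convex perturbations of the Gaussian measure}

Let $N$ be a power of two, and let $x\in(\R^d)^N$ have density proportional to $e^{-|x|^2/2-U(x)}$. Let $B_i$ be matrices with $\|B_i^{\pm1}\|\le C_0$. For a dyadic interval $I$ put
\[
\Sigma_I=\sum_{i\in I}B_iB_i^T,\qquad y_I=\Sigma_I^{-1/2}\sum_{i\in I}B_ix_i .
\]

\begin{prop}\label{prop:K}
There is $\eps_0=\eps_0(C_0,d)>0$ with the following property. Suppose that $U\in C^3$ and that, for all $x$, $i$ and dyadic $I$,
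\begin{gather}
\sum_j\|\partial_i\partial_jU\|(1+|i-j|)^2\le\eps_0,\qquad\sum_{j,l}\|\partial_i\partial_j\partial_lU\|(1+|i-j|)(1+|i-l|)\le\eta,\label{eq:K1}\\
|\E y_I|+\sum_{|I'|=|I|}\|\Cov(y_I,y_{I'})-1_{\{I=I'\}}\Id\|\Bigl(1+\frac{\dist(I,I')}{|I|}\Bigr)\le\eta|I|^{-1/2}.\label{eq:K2}
\end{gather}
Then $x$ can be coupled with a standard Gaussian vector $G$ so that, for every $t\le N$,
\[
\E\exp\Bigl(\frac c\eta\Bigl|\sum_{i\le t}B_i(x_i-G_i)\Bigr|\Bigr)\le(2N)^C .
\]
The constants depend only on $C_0$, $d$ and an upper bound for $\eta$. In particular, if $N\le8n$, then w.h.p.\ all these partial sums are $O(\eta\log n)$.
\end{prop}

\begin{proof}
Fix a site $t$ and let $\rho(I)=1+\dist(t,I)/|I|$. For vectors indexed by the intervals of one length, put $\|w\|=\max_I|w_I|/\rho(I)$. Constants that multiply $\eps_0$ below depend only on $C_0$ and $d$.

\step{Step 1: the drift at level $k$.}
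Let $y=(y_I)_{|I|=2^k}=J^Tx$. Here $J$ is an isometric embedding with $|(Jw)_i|\le C2^{-k/2}|w_I|$ for $i\in I$. Minus the gradient of the log-density of $y$ is $y+g(y)$, where $g(y)=J^T\E[\nabla U\mid y]$. We claim that
\begin{equation}\label{eq:g}
\|Dg(y)w\|\le C\eps_0\|w\|,\qquad|g_I(y)|\le C\eta2^{-k/2}(1+\|y\|^2)\quad\text{for }I\ni t .
\end{equation}
Let $\Pi=\Id-JJ^T$. By strong convexity, the law of $x$ given $y$ is the limit law of
\[
dx=-\Pi(x+\nabla U(x))\,ds+\sqrt2\,\Pi\,dW,\qquad x(0)=Jy .
\]
Differentiate the solution with respect to $y$ in directions $w,w'$ with $\|w\|,\|w'\|\le1$. The first variation is $\xi=Jw+\tilde\xi$, and similarly $\xi'$ for $w'$. With $\omega$ the second variation, and zero initial values,
\[
\dot{\tilde\xi}=-\tilde\xi-\Pi D^2U\xi,\qquad\dot\omega=-\omega-\Pi D^2U\omega-\Pi D^3U(\xi,\xi').
\]
Let $\rho_i$ be the weight of the level $k$ interval containing $i$. Then $\rho_j\le\rho_i(1+|i-j|)$. So $\Pi D^2U$ has norm at most $C\eps_0$ for the supremum norms with weights $\rho_i$ and $\rho_i^2$. Hence, at all times,
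\[
|\xi_i|\le C2^{-k/2}\rho_i,\qquad|\omega_i|\le C\eta2^{-k}\rho_i^2 .
\]
Since $|(J^Tv)_I|\le C2^{k/2}\max_{i\in I}|v_i|$, we obtain the first bound in~\eqref{eq:g}, and also
\begin{equation}\label{eq:g2}
\bigl|\bigl((Dg(y)-Dg(0))w\bigr)_I\bigr|\le C\eta2^{-k/2}\|y\|\|w\|\quad\text{for }I\ni t .
\end{equation}

Next, tilt the law of $y$ by $e^{\lambda\langle w,y\rangle}$, and differentiate its stationary Langevin dynamics at $\lambda=0$. The derivative solves $\dot\xi=-\xi-Dg(y)\xi+w$. It satisfies $\|\xi\|\le2\|w\|$ and $\E\xi=\Cov(y)w$. Taking expectations gives $\E[Dg(y)\xi]=w-\Cov(y)w$.

By~\eqref{eq:K2}, $\|w-\Cov(y)w\|\le C\eta2^{-k/2}\|w\|$ and $\E\|y\|^2\le C$. With~\eqref{eq:g2}, this yields
\[
|(Dg(0)w)_I|\le C\eta2^{-k/2}\|w\|\quad\text{for }I\ni t.
\]
Finally $\E g(y)=-\E y$, so $|g_I(0)|\le C\eta2^{-k/2}$, and Taylor's formula completes the proof of~\eqref{eq:g}. As $t$ was arbitrary, we also have $\|g(y)\|\le C+C\eps_0\|y\|$, and the second bound in~\eqref{eq:g} extends to the sibling of $I$.

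\step{Step 2: the coupling.}
Write $y^k$ for the level $k$ vector. An orthogonal change of variables in each pair of siblings turns $y^k$ into $(y^{k+1},z^k)$. At the top level take $z^k=y^k$ and $y^{k+1}=0$. The $z^k$ together form an orthonormal system of coordinates for $x$. For a child $I'$ of $I$ we have $\Sigma_{I'}\le\theta^2\Sigma_I$, with $\theta=\theta(C_0)<1$, and $\rho(I')\geq\rho(I)$. Therefore $\|y^k\|\le\theta\|y^{k+1}\|+\|z^k\|$.

Proceed from the top level down, with independent Brownian motions $W^k$. Given $y^{k+1}$, take the stationary solutions, for $s\in\R$, of
\[
dz^k=-\bigl(z^k+g^z(y^k(s))\bigr)ds+\sqrt2\,dW^k,\qquad d\zeta^k=-\zeta^kds+\sqrt2\,dW^k .
\]
Here $y^k(s)$ corresponds to $(y^{k+1},z^k(s))$, and $g^z$ is the $z$-component of $g$. Put $y^k=y^k(0)$. Then $x$ has the required law, and the $\zeta^k(0)$ are the coordinates of a standard Gaussian vector $G$. Moreover,
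\[
z^k(s)-\zeta^k(s)=-\int_{-\infty}^se^{u-s}g^z(y^k(u))\,du .
\]
The partial sum up to $t$ involves one $\R^d$-component of each $z^k$, namely the one whose interval contains $t$. Its coefficient is $O(2^{k/2})$. Put $Y_k(s)=\|y^k(s)\|$ and $[Y]^2=\int_{-\infty}^0e^sY(s)^2ds$. By~\eqref{eq:g},
\[
\Bigl|\sum_{i\le t}B_i(x_i-G_i)\Bigr|\le C\eta\sum_k(1+[Y_k]^2).
\]
On the other hand,
\[
Y_k(s)\le\theta Y_{k+1}(0)+\|\zeta^k(s)\|+C+C\eps_0\int_{-\infty}^se^{u-s}Y_k(u)\,du .
\]
The integral operator here has norm at most $2$ for $[\,\cdot\,]$. Let $\Xi_k=1+\|\zeta^k(0)\|+[\|\zeta^k\|]$. For small $\eps_0$ we obtain
\[
[Y_k]\le2Y_{k+1}(0)+C\Xi_k,\qquad Y_k(0)\le\tfrac{1+\theta}2Y_{k+1}(0)+C\Xi_k .
\]
Thus $\sum_k[Y_k]^2\le C\sum_k\Xi_k^2$. The $\Xi_k$ are independent, and $\E e^{c\Xi_k^2}\le C$ because $\sum_I\rho(I)^{-2}\le C$ at each level. There are $1+\log_2N$ levels, and the result follows.
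\end{proof}

\subsection{Proof of Proposition~\ref{prop:Q}}\label{sec:Q}

We first show that a characteristic function known only near zero can be matched by a law of the above kind.

\begin{lemma}\label{lem:llt}
Let $\Psi$ be analytic and bounded by $C_0$ on the complex ball $|z|\le1/C_0$, real for real $z$, with $\Psi(z)=z\cdot z/2+O(|z|^3)$. For every $\eps_0>0$ and all large $b$, there is a random vector $x$ with density proportional to $e^{-|x|^2/2-U}$ such that $\|D^2U\|\le\eps_0$, $\|D^3U\|\le Cb^{-1/2}$, and
\[
|\E x|+\|\Cov(x)-\Id\|+\sup_{|t|\le c}\bigl|\E e^{i\sqrt b\,t\cdot x}-e^{b\Psi(it)}\bigr|\le Ce^{-cb}.
\]
The constants and the threshold for $b$ depend only on $C_0,\eps_0,d$.
\end{lemma}

\begin{proof}
Take small constants $\delta_1\gg\delta_2\gg\delta_3$, and an even cutoff $\chi_0$ as before. Define
\[
p_z(x)=(2\pi)^{-d}\int\chi_0(t/\delta_1)\,e^{b\Psi(z+it)-(z+it)\cdot x}dt,\qquad p=p_0 .
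\]
The function $p$ is entire and is real on $\R^d$. Its Fourier transform equals $e^{b\Psi(it)}$ for $|t|\le\delta_1$. Differentiate $p_{sz}$ in $s\in[0,1]$ and integrate by parts in $t$. Only the annulus $\delta_1\le|t|\le2\delta_1$ contributes. So, for $|z|\le\delta_2$,
\[
|p_z(x)-p(x)|\le Ce^{-\delta_1^2b/5},
\]
both when $x$ is complex with $|x|\le\delta_2b$, and when $x,z$ are real with $z\cdot x\ge0$.

For real $x$ with $|x|\ge\delta_3b$, the choice $z=\delta_3x/|x|$ gives $|p(x)|\le Ce^{-cb}$. Integration by parts also gives $|p(x)|\le C_j(b/|x|)^j$ for all $j$. Together these imply
\begin{equation}\label{eq:tail}
\int_{|x|\ge\delta_3b}(1+|x|^2)|p|\le Ce^{-cb}.
\end{equation}
For complex $x$ with $|x|\le4\delta_3b$, choose $z$ with $\nabla\Psi(z)=x/b$. Laplace's method gives, uniformly,
\[
p(x)=(2\pi b)^{-d/2}\det(D^2\Psi(z))^{-1/2}e^{b\Psi(z)-z\cdot x}(1+O(b^{-1/2})).
\]
So $p(x)=(2\pi b)^{-d/2}e^{-x\cdot x/(2b)-u(x)}$ on this ball, where $u$ is analytic and $|u|\le C(1+\delta_3^3b)$.

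Put $\tilde u=u\,\chi_0(\cdot/(\delta_3b))$ on $\R^d$, and $U(x)=\tilde u(\sqrt b\,x)$. Cauchy's estimates give $\|D^2U\|\le C\delta_3+o(1)$ and $\|D^3U\|\le C(\delta_3)b^{-1/2}$. The function obtained from $p$ by using $\tilde u$ in place of $u$ is positive, equals $p$ for $|x|\le\delta_3b$, and satisfies~\eqref{eq:tail}. Normalizing it proves the lemma.
\end{proof}

Let $b=\lceil K\log n\rceil$ with $K$ a large constant. Let $D^k$ be the sum of the $D_i$ over the block $kb<i\le(k+1)b$, and let $bB_k^2$ be the sum of the $v_i$ over this block, with $B_k$ symmetric.

\step{Step 1: factorization.}
For a function $u$ of $\eps_{\ge i}$, let $|u|_\theta$ be the least constant such that $u$ changes by at most $|u|_\theta\theta^s$ when its first $s\ge0$ arguments are kept fixed. Put $L_{i,z}u=\E[e^{z\cdot D_i}u\mid\eps_{>i}]$. Then $|L_{i,0}u|_\theta\le\theta|u|_\theta$. For small complex $z$, the operator $L_{i,z}-L_{i,0}$ is $O(|z|)$ in the norm $|\cdot|_\infty+|\cdot|_\theta$.

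Hence the maps $u\mapsto L_{i,z}u/\E L_{i,z}u$ preserve the condition $\E u=1$, $|u|_\theta\le1$, and are uniform contractions under it. The denominators are $1+O(|z|)$. Therefore
\[
\psi_k(z)=\log\E e^{z\cdot(D^k+D^{k+1})}-\log\E e^{z\cdot D^{k+1}}
\]
is analytic and $O(b)$ on a fixed ball. By orthogonality of the $D_i$, it equals $bz\cdot B_k^2z/2+O(b|z|^3)$. With $\eps^+=\eps_{>(k+2)b}$, the contraction over the second block gives, for real $|t|\le c$,
\begin{equation}\label{eq:fact}
\E[e^{it\cdot(D^k+D^{k+1})}\mid\eps^+]=e^{\psi_k(it)}\,\E[e^{it\cdot D^{k+1}}\mid\eps^+]+O(e^{-cb}).
\end{equation}
Let $x_k$ be given by Lemma~\ref{lem:llt} for $\Psi(z)=\psi_k(B_k^{-1}z)/b$, and let $\nu_k$ be the law of $\sqrt b\,B_kx_k$.

\step{Step 2: extracting independent increments.}
Let $G\sim N(0,b\,\Id)$ and $X\sim\nu_k$ be independent of each other and of the $\eps_i$. Given $\eps^+$, compare the laws of
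\[
G+D^k+D^{k+1}\qquad\text{and}\qquad X+G+D^{k+1}.
\]
For $|t|\le c$ use~\eqref{eq:fact}, and for $|t|>c$ use the factor $e^{-b|t|^2/2}$. Fourier inversion shows that the densities differ by $O(e^{-cb})$ uniformly. Both second moments are $O(b^2)$, so the total variation distance is also $O(e^{-cb})$, with a smaller $c$.

Put $R_0=G+D^0$. Suppose that $(R_k,\eps_{>(k+1)b})$ has the law of $(G+D^k,\eps_{>(k+1)b})$ and is independent of $X_0,\dots,X_{k-1}$. Use a maximal coupling given $\eps^+$, with fresh randomness. It produces $X_k\sim\nu_k$ and $R_{k+1}$ with the same property for $k+1$, such that
\[
R_k+D^{k+1}=X_k+R_{k+1}
\]
outside an event of probability $Ce^{-cb}$. The $X_k$ are independent, and w.h.p., for all $k\le2n$,
\[
G+\sum_{j\le k}D^j=\sum_{j<k}X_j+R_k .
\]
By the exponential moment assumption, w.h.p.\ $G$, all these $R_k$, and all partial sums within blocks are $O(b)$.

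\step{Step 3: conclusion.}
Apply Proposition~\ref{prop:K} to the independent vectors $b^{-1/2}B_k^{-1}X_k$, with $N\in[n,2n)$ and $\eta=Cb^{-1/2}$. For large $K$, both hypotheses follow from Lemma~\ref{lem:llt}. W.h.p., the partial sums of the $X_k$ are then within $C\sqrt b\,\eta\log n=O(\log n)$ of those of independent $N(0,bB_k^2)$ vectors. Split each of these into independent $G_i\sim N(0,v_i)$. Their partial sums within blocks are w.h.p.\ $O(b)$, which completes the proof. \qed

\end{document}
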